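\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\newcommand{\per}[4]{{}_2\mathbb P_1\left[\begin{matrix}#1&#2\\&#3\end{matrix}\;;\;#4\right]}

\title[Hypergeometric Galois representations]{Hypergeometric Galois representations from a plane section}
\author{Claude}
\date{Autonomous unpublished manuscript}

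\begin{document}

\begin{abstract}
Fuselier, Long, Ramakrishna, Swisher and Tu proved that the finite field
period function ${}_2\mathbb P_1$ is, up to sign, the trace of Frobenius in a
$2$-dimensional Galois representation of a cyclotomic field. Extending an idea
of Coleman, we give a short proof that uses no trace formula, no \'etale
cohomology and no resolution of singularities. We list the points in which one
plane meets a generalized Fermat curve. By B\'ezout's theorem the list is
complete, and it gives a quadratic equation for Frobenius whose middle
coefficient is ${}_2\mathbb P_1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Hypergeometric functions over finite fields go back to Greene \cite{Greene} and
Katz \cite{Katz}, among others. In the normalization of Fuselier, Long,
Ramakrishna, Swisher and Tu \cite{FLRST}, the counterpart of Euler's integral is
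\begin{equation}\label{eq:2P1}
\per ABC{\lambda;q}:=\sum_{t\in\F_q}B(t)\,\ol BC(1-t)\,\ol A(1-\lambda t),
\end{equation}
where $A,B,C$ are characters of $\F_q^\times$. Theorem 1.1 of \cite{FLRST}
says that, as $\F_q$ runs through the residue fields of a cyclotomic field,
these sums come from a single $2$-dimensional Galois representation.

The proof in \cite{FLRST} desingularizes the curve
$y^N=x^i(1-x)^j(1-\lambda x)^k$, finds the trace of Frobenius on the primitive
part of its Jacobian by counting points, and separates the eigenspaces by
twisting. Golfieri Madriaga, Pacetti and Rodriguez Villegas \cite{GPRV} treat
more general parameters through the zeta functions of such curves. The most
direct earlier argument we know is the sheaf-theoretic one; see \cite{Katz} by
Katz and \cite[Theorem 8.1]{HT} by Hoffman and Tu. There one takes the
compactly supported \'etale cohomology of a Kummer sheaf, and obtains its
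dimension from an Euler characteristic formula, its behavior at good primes
from a specialization theorem, and its traces from the Grothendieck--Lefschetz
formula. In all of these proofs the central assertion, that a trace equals a
character sum, is supplied by the trace formula of Weil or of Grothendieck.

Here we replace that input by the identity
\begin{equation}\label{eq:identity}
\lambda\,uv+\frac{\lambda}{\lambda-1}\,(1-u)(1-v)
+\frac1{1-\lambda}\,(1-\lambda u)(1-\lambda v)=1
\end{equation}
and the count $1+(q-3)+(q^2-3q+3)=(q-1)^2$. Together they determine a plane
section of a curve of degree $(q-1)^2$, and this section is a quadratic
relation for Frobenius.

The closest earlier work is \cite{Coleman}, where Coleman uses a function with
an explicit divisor to identify Frobenius on a Fermat curve with a Jacobi sum.
The case $n=2$ of Proposition \ref{prop:relation} is his. Such functions were
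extended to cyclotomic function fields by Anderson \cite{Anderson} and others,
see \cite{ABP}, and our plane is essentially one of them. The relation it gives
is an instance of Stickelberger's theorem for function fields, see
\cite{Hayes}. We prove what we need directly. Our contribution is to show that
this relation, together with the Cayley--Hamilton theorem, suffices for the
whole of the theorem below.

\subsection{Organization and the main result}
We prove the following, which is \cite[Theorem 1.1]{FLRST}. The characters
$\iota_\fp(\cdot)$ are recalled in \S\ref{ss:characters}.

\begin{Theorem}\label{thm:main}
Suppose that $a,b,c\in\Q$ have least common denominator $N$, and that none of
$a$, $b$, $a-c$, $b-c$ is an integer. Put $K=\Q(\zeta_N)$ and
$G_K=\operatorname{Gal}(\ol K/K)$. For every $\lambda\in\Q\setminus\{0,1\}$ and
every prime $\ell$ there is a continuous representation
\[
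\sigma_{\lambda,\ell}:G_K\to GL_2(\Q_\ell(\zeta_N))
\]
with the following property. If $\fp\nmid\ell\cdot\operatorname{Disc}(K/\Q)$ is
a prime of $K$ with $\ord_\fp(\lambda)=\ord_\fp(1-\lambda)=0$, then
$\sigma_{\lambda,\ell}$ is unramified at $\fp$, and
$\Tr\sigma_{\lambda,\ell}(\Frob_\fp)$ is the algebraic integer
\[
-\per{\iota_\fp(a)}{\iota_\fp(b)}{\iota_\fp(c)}{\lambda;q},
\qquad q=\#(\mathcal O_K/\fp).
\]
\end{Theorem}

We write $\Frob_\fp$ for any arithmetic Frobenius element at $\fp$. Passing to
the contragredient gives the same statement for geometric Frobenius elements.

Section \ref{sec:prelim} fixes notation and states the background we use.
Section \ref{sec:curves} constructs the Galois modules and proves the relation
for Frobenius. In Section \ref{sec:Galois} we deduce Theorem \ref{thm:main},
and Section \ref{sec:remarks} contains some comments.

\section{Preliminaries}\label{sec:prelim}

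\subsection{Residue symbols and Jacobi sums}\label{ss:characters}
Keep the notation of Theorem \ref{thm:main}. Put $E=\Q_\ell(\zeta_N)$ and fix
embeddings $K\subset E$ and $\ol K\subset\C$. Call a prime $\fp$ of $K$
\emph{good} if $N$, $\ell$, $\lambda$ and $1-\lambda$ are units at $\fp$. Every
prime in Theorem \ref{thm:main} is good: the odd primes dividing $N$ ramify in
$K$, and the rational numbers $\lambda$ and $1-\lambda$ cannot both be $2$-adic
units.

Let $\fp$ be good, with residue field $\F_q$. Reduction identifies
$\mu_N\subset K$ with a subgroup of $\F_q^\times$. As $N\ge2$, we have
$q\geq3$. For $e\in\frac1N\Z$, the character
$\iota_\fp(e):\F_q^\times\to\mu_N$ is
\[
\iota_\fp(e)(z)=\bigl(z^{(q-1)/N}\bigr)^{Ne}.
\]
All characters, including the trivial one $\varepsilon$, take the value $0$ at
$0$. The sum in Theorem \ref{thm:main} is thus an element of $\Z[\zeta_N]$.

The Jacobi sum is $J(A,B)=\sum_{t\in\F_q}A(t)B(1-t)$. For $A\ne\varepsilon$ we
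have $\sum_tA(t)=0$, and therefore
\begin{equation}\label{eq:special}
J(\varepsilon,A)=-1,\qquad J(\ol A,A)=\sum_{t\neq0}A(t^{-1}-1)=-A(-1).
\end{equation}

\subsection{Some background on Galois representations}\label{ss:background}
The cyclotomic character $\omega:G_K\to\Z_\ell^\times$ is unramified at good
primes, and $\omega(\Frob_\fp)=q$. If $r\in K^\times$ is a unit at a good prime
$\fp$, then the Kummer character $\kappa_r(g)=g(r^{1/N})/r^{1/N}$ is unramified
at $\fp$, and $\kappa_r(\Frob_\fp)=\iota_\fp(1/N)(r)$.

For a smooth projective geometrically irreducible curve $X$ over a field $k$,
let $\Pic^0(X_{\ol k})$ be its group of divisor classes of degree zero over
$\ol k$, and put $T_\ell(X)=\varprojlim_j\Pic^0(X_{\ol k})[\ell^j]$.
Automorphisms of $X$ and elements of $\operatorname{Gal}(\ol k/k)$ act on
$T_\ell(X)$ through their action on points. Apart from the elementary theory
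of curves, we use three classical facts. The first two are also used in
\cite{FLRST}, and none of them depends on a trace formula.

\begin{enumerate}
\item[(A)] (Abel--Jacobi, \cite[\S2]{Milne}.) For $X$ over $K$ there is an
isomorphism $T_\ell(X)\cong H_1(X(\C),\Z)\otimes\Z_\ell$ commuting with the
automorphisms of $X$.
\item[(B)] (Reduction of torsion, \cite[\S9.4]{Neron} and \cite[\S1]{ST}.)
Suppose that $X$ has a smooth projective model over the local ring of
$\fp\nmid\ell$, with special fiber $X_\fp$. Reduction at a prime of $\ol K$
above $\fp$ is an isomorphism $T_\ell(X)\cong T_\ell(X_\fp)$ commuting with the
decomposition group and with the automorphisms of the model. Thus inertia acts
trivially, and $\Frob_\fp$ acts as the $q$th power map $F$ on points of $X_\fp$.
\item[(C)] (Chebotarev, \cite[Ch.~I, \S2.2]{Serre}.) The Frobenius elements at
the primes outside any finite set are dense in $G_K$.
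\end{enumerate}

\section{Generalized Fermat Curves and Their Jacobians}\label{sec:curves}

In this section $n$ is $2$ or $3$. The first case leads to Jacobi sums and the
second to ${}_2\mathbb P_1$. Vectors are always multiplied, and raised to
powers, coordinate by coordinate.

\subsection{The curves and their eigenspaces}
Put
\[
L(x)=(x,\,1-x)\quad\text{if }n=2,\qquad
L(x)=(x,\,1-x,\,1-\lambda x)\quad\text{if }n=3.
\]
Let $X_m\subset\mathbf P^n$ be the generalized Fermat curve (see \cite{GHL})
given by the first $n-1$ of the equations
\begin{equation}\label{eq:curve}
y_1^m+y_2^m=y_0^m,\qquad \lambda y_1^m+y_3^m=y_0^m.
\end{equation}
It carries the function $x=(y_1/y_0)^m$. In the chart $y_0=1$, its points
$P=(y_1,\dots,y_n)$ are the solutions of
\[
P^m=L(x).
\]
The group $\mu_m^n$ acts on $X_m$ by multiplication on $(y_1,\dots,y_n)$.

\begin{Lemma}\label{lem:smooth}
Over a field in which $m\lambda(1-\lambda)\neq0$, the scheme $X_m$ is a smooth
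geometrically irreducible curve of degree $m^{n-1}$. Moreover,
\eqref{eq:curve} gives a smooth model of $X_N$ at every good prime.
\end{Lemma}

\begin{proof}
View \eqref{eq:curve} as a linear system in $y_0^m,\dots,y_n^m$. Each maximal
minor of its matrix is $\pm1$, $\pm\lambda$ or $\pm(1-\lambda)$. Hence at most
one coordinate vanishes at any point. The Jacobian matrix is obtained by
scaling the columns by $my_i^{m-1}$, so it has rank $n-1$. This proves both
smoothness assertions. Being a complete intersection, the curve $X_m$ has degree
$m^{n-1}$ and is geometrically connected \cite[Ex.~III.5.5]{Hartshorne}.
\end{proof}

Call $e=(e_1,\dots,e_n)\in(\frac1N\Z)^n$ \emph{admissible} if none of
$e_1,\dots,e_n$ and $e_1+\dots+e_n$ is an integer. Let $V_e$ be the subspace of
$T_\ell(X_N)\otimes_{\Z_\ell}E$ on which $\mu_N^n$ acts by the character
$\chi_e(\xi)=\prod_i\xi_i^{Ne_i}$. As $\mu_N\subset K$, it is a continuous
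representation of $G_K$ over $E$. It is unramified at good primes by (B).
Its dimension is found by the usual topological count.

\begin{Lemma}\label{lem:dim}
If $e$ is admissible, then $\dim_EV_e=n-1$.
\end{Lemma}

\begin{proof}
The map $x:X_N(\C)\to\mathbf P^1(\C)$ is the quotient by $\mu_N^n$. The action
is free except above the $n+1$ points at which some $y_i$ vanishes. There the
stabilizer is the $i$th factor of $\mu_N^n$ if $i\geq1$, and the diagonal if
$i=0$. Admissibility says that $\chi_e$ is nontrivial on each of these groups.

Join the branch points by a simple arc. This divides the sphere into $n+1$
vertices, $n$ edges and one face, and we lift these cells to $X_N(\C)$. With
coefficients in $E$, the $\chi_e$-parts of the chain groups in degrees $0,1,2$
have dimensions $0,n,1$. The $\chi_e$-part of $H_2$ is zero, since $\mu_N^n$
preserves the orientation. So the $\chi_e$-part of $H_1$ has dimension $n-1$,
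and we apply (A).
\end{proof}

\subsection{A relation for Frobenius}
Let $H$ be the affine hyperplane
\[
z_1+z_2=1\quad\text{if }n=2,\qquad
\lambda z_1+\frac{\lambda}{\lambda-1}z_2+\frac1{1-\lambda}z_3=1
\quad\text{if }n=3.
\]
If $n=2$, then $H$ contains every $L(u)$. If $n=3$, then $H$ contains every
product $L(u)L(v)$. This is \eqref{eq:identity}, which is checked by comparing
the coefficients of $1$, $u+v$ and $uv$.

Fix a good prime $\fp$, with residue field $\F_q$, and put
\[
U=\{t\in\F_q: L(t)\in(\F_q^\times)^n\},\qquad H^*=H\cap(\F_q^\times)^n.
\]
Write $\psi_i=\iota_\fp(e_i)$ and $\psi(z)=\prod_i\psi_i(z_i)$, and define
\[
S_1(\fp)=\sum_{t\in U}\psi(L(t)),\qquad S_2(\fp)=\sum_{z\in H^*}\psi(z).
\]

\begin{Proposition}\label{prop:relation}
On $V_e$ we have
\begin{align*}
\Frob_\fp+S_1(\fp)&=0\qquad\text{if }n=2,\\
\Frob_\fp^2+S_1(\fp)\Frob_\fp+S_2(\fp)&=0\qquad\text{if }n=3.
\end{align*}
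\end{Proposition}

\begin{proof}
We work over $\ol\F_q$ and begin with $n=3$. Take a point $P$ of $X_{q-1}$ with
$x=x(P)\notin\F_{q^2}\cup\{\infty\}$. Since $P^{q-1}=L(x)$, we have
\[
FP=L(x)P,\qquad F^2P=L(x^q)L(x)P.
\]
No coordinate of $P$ is zero, so $HP=\{zP:z\in H\}$ is a plane. It contains the
following points of $X_{q-1}$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\text{points}&\text{number}&\text{lying above}\\ \hline
F^2P=L(x^q)L(x)P&1&x^{q^2}\\
L(t)FP=L(t)L(x)P,\quad t\in U&q-3&x^q\\
zP,\quad z\in H^*&q^2-3q+3&x
\end{array}
\]
The last count holds because $H^*$ is an affine plane over $\F_q$ with the three
sides of a triangle removed. The points in each row are distinct, and different
rows lie above different values. So we have found $(q-1)^2$ points.

The plane does not contain $X_{q-1}$: multiplying the first coordinate of
$F^2P$ by an element of $\F_q^\times\setminus\{1\}$ gives a point of the curve
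outside $HP$. As the curve is irreducible of degree $(q-1)^2$, B\'ezout's
theorem shows that the divisor
\begin{equation}\label{eq:section}
[F^2P]+\sum_{t\in U}[L(t)FP]+\sum_{z\in H^*}[zP]
\end{equation}
is the full section of $X_{q-1}$ by the projective closure of $HP$. In
particular, its class does not depend on $P$.

Now push \eqref{eq:section} forward along the surjection $\pi:X_{q-1}\to X_N$,
$\pi(y)=y^{(q-1)/N}$. Push-forward preserves linear equivalence, and $\pi$
commutes with $F$, with $x$ and with products. Hence, if
\[
\Theta=F^2+\sum_{t\in U}\pi(L(t))\,F+\sum_{z\in H^*}\pi(z)\in\Z[\mu_N^3][F],
\]
then the class of $\Theta[Q]$ is the same for all points $Q$ of $X_N$ with
$x(Q)\notin\F_{q^2}\cup\{\infty\}$. This condition excludes finitely many
points, so every divisor class has a representative supported on such $Q$.
Therefore $\Theta$ kills all classes of degree zero, and so it kills the Tate
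module. Finally, $\pi(z)$ acts on $V_e$ as $\chi_e(\pi(z))=\psi(z)$, and (B)
gives the relation.

If $n=2$, the line $HP$ contains the $q-1$ points $FP=L(x)P$ and $L(t)P$,
$t\in U$, of the curve $X_{q-1}$ of degree $q-1$. The same argument applies,
with $\Theta=F+\sum_{t\in U}\pi(L(t))$.
\end{proof}

\section{The Galois Representations}\label{sec:Galois}

\subsection{Galois interpretation for the constant term}
Let $(e_1,e_2)$ be an admissible pair. By Lemma \ref{lem:dim} and Proposition
\ref{prop:relation}, the group $G_K$ acts on $V_{(e_1,e_2)}$ by a character
$j_{e_1,e_2}:G_K\to E^\times$, unramified at good primes, with
\begin{equation}\label{eq:Jacobi}
j_{e_1,e_2}(\Frob_\fp)=-J(\iota_\fp(e_1),\iota_\fp(e_2)).
\end{equation}
This recovers the $\ell$-adic form of Weil's Jacobi sum characters \cite{Weil}.

From now on $n=3$ and
\[
e=(b,\;c-b,\;-a).
\]
The hypotheses of Theorem \ref{thm:main} say exactly that $e$ is admissible,
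and by \eqref{eq:2P1},
\begin{equation}\label{eq:S1}
S_1(\fp)=\per{\iota_\fp(a)}{\iota_\fp(b)}{\iota_\fp(c)}{\lambda;q}.
\end{equation}

\begin{Lemma}\label{lem:det}
There is a continuous character $\Delta:G_K\to E^\times$ which is unramified at
every good prime $\fp$ and satisfies $\Delta(\Frob_\fp)=S_2(\fp)$.
\end{Lemma}

\begin{proof}
Put $r=\lambda^{-Nc}(\lambda-1)^{N(c-b)}(1-\lambda)^{-Na}$. Rescaling the
coordinates so that $H$ becomes $w_1+w_2+w_3=1$, we obtain
\[
S_2(\fp)=\kappa_r(\Frob_\fp)\,W,\qquad W=\sum_{w_1+w_2+w_3=1}\psi(w).
\]
Group the terms of $W$ according to $s=w_1+w_2$. When $s\neq0$, write
$(w_1,w_2)=(st,s(1-t))$. This gives
\[
W=J(\psi_1,\psi_2)\,J(\psi_1\psi_2,\psi_3)
+\psi_2(-1)\sum_{w\in\F_q^\times}\psi_1\psi_2(w),
\]
the last term coming from $s=0$. Here $\psi_1\psi_2=\iota_\fp(c)$. If
$c\notin\Z$, the last term vanishes, and the pairs $(b,c-b)$ and $(c,-a)$ are
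admissible. If $c\in\Z$, then $W=\psi_2(-1)\,q$ by \eqref{eq:special}. In view
of \eqref{eq:Jacobi} we may take
\begin{equation}\label{eq:Delta}
\Delta=
\begin{cases}
\kappa_r\cdot j_{b,c-b}\cdot j_{c,-a}&\text{if }c\notin\Z,\\
\kappa_r\cdot\kappa_{-1}^{N(c-b)}\cdot\omega&\text{if }c\in\Z.
\end{cases}
\end{equation}
Each factor is unramified at the good primes.
\end{proof}

\subsection{Galois interpretation for the period function}
It remains to pass from a quadratic relation to a trace. The use of (C) at such
a point is familiar from the Eichler--Shimura relation; compare \cite{BLR}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:dim}, the space $V_e$ affords a representation
$\rho:G_K\to GL_2(E)$, unramified at good primes. Consider the continuous
matrix-valued function
\[
\tau(g)=\rho(g)+\Delta(g)\rho(g)^{-1}.
\]
Proposition \ref{prop:relation} and Lemma \ref{lem:det} give
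$\tau(\Frob_\fp)=-S_1(\fp)\,I$ for all good $\fp$. By (C), the matrix $\tau(g)$
is scalar for every $g\in G_K$. By \eqref{eq:S1}, it is enough to find
$\sigma:G_K\to GL_2(E)$, continuous and unramified at good primes, with
$\tau=(\Tr\sigma)\,I$.

If $\rho=\alpha I$ for a character $\alpha$, take
$\sigma=\alpha\oplus\Delta\alpha^{-1}$.

Otherwise take $\sigma=\rho$. The Cayley--Hamilton theorem gives
\begin{equation}\label{eq:CH}
\tau(g)-\Tr\rho(g)\,I=\bigl(\Delta(g)-\det\rho(g)\bigr)\,\rho(g)^{-1}.
\end{equation}
The left side is scalar, so $\Delta(g)=\det\rho(g)$ whenever $\rho(g)$ is not
scalar. These $g$ form the complement of a proper subgroup, and hence generate
$G_K$. Thus the characters $\Delta$ and $\det\rho$ are equal, and \eqref{eq:CH}
reads $\tau=(\Tr\rho)\,I$.
\end{proof}

\begin{Example}
Let $a=b=\frac12$ and $c=1$. Then $N=2$ and $r=-\lambda^{-2}$, so
$\Delta=\omega$. The curve $X_2$ is an intersection of two quadrics, and it
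covers the Legendre curve $y^2=x(1-x)(1-\lambda x)$ through $y=y_1y_2y_3$. With
$\phi$ the quadratic character of $\F_p$, Proposition \ref{prop:relation}
becomes Hasse's equation
\[
F^2+\Bigl(\sum_{t\in\F_p}\phi\bigl(t(1-t)(1-\lambda t)\bigr)\Bigr)F+p=0.
\]
\end{Example}

\section{Concluding Remarks}\label{sec:remarks}

\begin{Remark}
In both cases of the proof, $\det\sigma_{\lambda,\ell}$ is the character
\eqref{eq:Delta}. So we obtain the whole characteristic polynomial
$T^2+S_1(\fp)T+S_2(\fp)$ of Frobenius, with its constant term in closed form.
\end{Remark}

\begin{Remark}
We used $\lambda\in\Q$ only to check that the primes in Theorem \ref{thm:main}
do not divide $N$. For any $\lambda\in K\setminus\{0,1\}$, the same proof gives
the same conclusion at all good primes.
\end{Remark}

\begin{Remark}
The cohomological theory in \cite{Katz} also treats higher rank, and it gives
the absolute values of the Frobenius eigenvalues. Neither is part of Theorem
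\ref{thm:main}, and the argument above does not address them.
\end{Remark}

\end{document}
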